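# Simpler Deterministic Network Decomposition, via Repeated Delays

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper gives a short, self-contained proof of the network decomposition theorem of Ghaffari, Grunau, Haeupler, Ilchi, and Rozhoň [SODA'23]. They construct an $O(\log n)$-color decomposition with strong diameter $O(\log n\cdot\log\log\log n)$, deterministically, in $\tilde O(\log^3 n)$ rounds of the CONGEST model. Our proof also improves the diameter to $O(\log n)$. The algorithm repeatedly runs a breadth first search with delayed starts and then postpones some of the sources by a constant. Each node looks at only two sources, and the analysis uses a single potential function. A small variant gives $O(\log n)$ colors and weak diameter $O(\log n)$ in $\tilde O(\log^2 n)$ rounds of CONGEST.

## 1 Introduction

This paper is about deterministic distributed graph algorithms, and about network decomposition, the tool on which many of them are built. Good decompositions are easy to compute with randomness. The deterministic constructions that come close to the same quality are much more involved. We present one that is elementary.

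**Model.** We use the CONGEST model [Pel00]. The network is a graph $G=(V,E)$ with $n\ge2$ nodes and $m$ edges, without isolated nodes. Nodes have distinct $O(\log n)$-bit identifiers and know $n$ (a polynomial upper bound works equally well). In each synchronous round, $O(\log n)$ bits can cross each edge in each direction. Dropping this limit gives the LOCAL model. We write $\tilde O(f)$ for $O(f\cdot\operatorname{poly}(\log f))$.

### 1.1 Network Decomposition

A *$c$-color $d$-strong-diameter network decomposition* [AGLP89] colors the nodes with $c$ colors so that every connected component of every color class has diameter at most $d$. If distances are measured in $G$ instead of inside the component, one speaks of *weak diameter*. Such a decomposition lets an algorithm handle one color at a time, working in all components of that color in parallel.

Every graph has a decomposition with $c,d=O(\log n)$. Linial and Saks [LS93] computed one with weak diameter by a randomized distributed algorithm. Elkin and Neiman [EN16] obtained strong diameter, using the randomly delayed search of Miller, Peng, and Xu [MPX13].

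The first deterministic construction in polylogarithmic time is due to Rozhoň and Ghaffari [RG20]. Subsequent work [GGR21, CG21, REGH22] reached $O(\log n)$ colors and strong diameter $O(\log^2n)$ in $O(\log^5 n)$ rounds. Ghaffari, Grunau, Haeupler, Ilchi, and Rozhoň [GGHIR23] then derandomized the search of [MPX13] and obtained strong diameter $O(\log n\cdot\log\log\log n)$ in $\tilde O(\log^3n)$ rounds.

Two later results are closest to ours. Rozhoň, Haeupler, and Grunau [RHG23] gave a simple CONGEST algorithm, but with diameter $O(\log^3n)$ and $O(\log^7n)$ rounds. Ghaffari and Grunau [GG24] achieved $c,d=O(\log n)$ in $\tilde O(\log^2n)$ rounds, but in the LOCAL model and with further sampling and recursion machinery.

**Our contribution.** We prove the following statement, which implies the main theorem of [GGHIR23, Theorem 1.1].

**Theorem 1.1.** *An $O(\log n)$-color $O(\log n)$-strong-diameter network decomposition can be computed deterministically in $\tilde O(\log^3n)$ rounds of the CONGEST model, with $\tilde O(m)$ computation in total.*

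The proof in [GGHIR23] has three stages. The first tracks $\Theta(\log\log n)$ competing sources per node, using two nested potentials. The second subsamples the resulting clusters to separate them. Both invoke the general rounding theorem of Faour et al. [FGGKR23]. The third stage uses ball growing to recover a constant fraction of the nodes.

The source of this complexity is that a source which misses one sampling step drops out for good. The failure probability of a node must therefore be $O(1/\log n)$ in each of $\Theta(\log n)$ phases. In our algorithm, every source makes a fresh decision in every phase, and an unlucky node loses only an additive constant. Two sources per node and a bound on the *average* loss then suffice. All three stages are replaced by one loop, and no rounding theorem is imported.

The same loop has a second consequence, which the proof of Theorem 1.1 does not need. We are not aware of an earlier CONGEST algorithm with these bounds.

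**Theorem 1.2.** *An $O(\log n)$-color $O(\log n)$-weak-diameter network decomposition can be computed deterministically in $\tilde O(\log^2n)$ rounds of the CONGEST model. The clusters of each color lie in node-disjoint trees of depth $O(\log n)$.*

**Ideas taken from earlier work.** The delayed search is from [MPX13]. Choosing its delays deterministically with a potential that charges exponentially for early starts is from [GGHIR23], whose notation $\mathrm{del}$ and $\mathrm{wait}$ we keep. Rerouting a whole subtree through a neighboring tree, at the cost of two hops, appears in [RHG23].

Lemma 3.2 follows a known recipe: defective coloring [Lin92, Kuh09], then greedy decisions color by color, as in Kawarabayashi and Schwartzman [KS18]. It amounts to one step of the rounding in [GK21, FGGKR23], and we prove it in full. Our intuition is also related to the fact, used in online learning [DLN13], that the leader among many random walks changes rarely.

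## 2 Preliminaries

Logarithms are in base 2, and $d_{G[A]}$ is the distance in the subgraph induced by $A\subseteq V$.

**Clustering.** A *cluster* is a set of nodes $K$, and its strong diameter is the diameter of $G[K]$. A *separated clustering* is a family of disjoint clusters with no edge between any two of them.

**Communication in trees.** Consider node-disjoint rooted trees in $G$ of depth $O(\log n)$. In $O(\log n)$ rounds, every root can broadcast an $O(\log n)$-bit value to its tree, or learn the sum of $O(\log n)$-bit integers held in its tree. By pipelining, it can learn $O(\log n)$ such sums within the same bound.

## 3 Network Decomposition, Outline

Each color is produced by one application of the following theorem.

**Theorem 3.1.** *Given $U\subseteq V$, a deterministic CONGEST algorithm computes in $\tilde O(\log^2n)$ rounds a separated clustering of at least $|U|/200$ nodes of $U$, with strong diameter $O(\log n)$.*

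Its proof has two ingredients.

**(A) Clustering via Repeated Delays.** Section 4 reduces Theorem 3.1 to $O(\log n)$ phases. In each phase, the roots of a forest must choose one bit each, so that a quadratic function of these bits is almost as small as it would be for fair coins.

**(B) Choosing the Bits.** Section 5 makes this choice deterministically, in the following setting. We are given node-disjoint rooted trees in $G$ of depth $O(\log n)$, with root set $R$. Some ordered pairs $e$ of adjacent nodes in different trees are designated as *links*. The roots of the trees containing the tail and the head of $e$ are denoted $e^-$ and $e^+$. The tail knows an integer weight $0\le w_e\le\operatorname{poly}(n)$, and each root $v$ knows an $O(\log n)$-bit rational $a_v$ of either sign.

**Lemma 3.2.** *In this setting, let $a_0$ be any constant and*
$$f(x)=a_0+\sum_{v\in R}a_vx_v+\sum_{\text{links }e}w_e\,x_{e^-}x_{e^+}.$$
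*A deterministic CONGEST algorithm computes in $\tilde O(\log n)$ rounds a vector $x\in\{0,1\}^R$ with*
$$f(x)\le a_0+\frac12\sum_{v\in R}a_v+\frac5{16}\sum_{\text{links }e}w_e .$$

In other words, each bit counts as $1/2$ and each product as $5/16$. Fair coins would give $1/2$ and $1/4$.

*Proof of Theorem 1.1.* Apply Theorem 3.1 to the set of uncolored nodes, give the clustered nodes a new color, and repeat. No node is left after $\lfloor200\ln n\rfloor+1$ repetitions, which take $\tilde O(\log^3n)$ rounds. The components of each color class are exactly its clusters.

In the algorithms of Sections 4 and 5, a node performs $\operatorname{poly}(\log n)$ operations per incident edge and round. The total computation is therefore $\tilde O(m)$. ∎

## 4 Clustering via Repeated Delays

In this section we prove Theorem 3.1, assuming Lemma 3.2.

**Intuition Behind the Proof of Theorem 3.1.** Every node starts a breadth first search after some delay, and every node joins the first search to reach it. Imagine that, in each phase, each source flips a fair coin to decide whether to increase its delay by 10. Delays then grow by 5 per phase on average.

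Now consider a node that a second search reaches at most 2 steps after the first. Its waiting time grows by more than 2 only if *both* sources are postponed. On average it grows by at most $2\cdot\frac12+8\cdot\frac14=3$. But no waiting time is smaller than the smallest delay. So, over $\Theta(\log n)$ phases, nodes must often have no close second source. Such nodes lie in the interior of their cell, and these interiors will be our clusters.

To remove the coins, we need to keep every delay growing. We do so by charging each source a price that is exponentially large when its delay lags behind.

**Basic Definitions.** The state of the algorithm is a set $A\subseteq U$ of *live* nodes, and a delay $\mathrm{del}(v)\in\{0,10,20,\dots\}$ for each live node.

**Definition 4.1 (waiting times and cells).** For $u\in A$, let
$$\mathrm{wait}(u)=\min_{v\in A}\big(\mathrm{del}(v)+d_{G[A]}(v,u)\big).$$
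The waiting times of adjacent live nodes differ by at most 1. Call $u$ a *root* if $\mathrm{wait}(u)=\mathrm{del}(u)$. Every other live node $u$ has a live neighbor with waiting time $\mathrm{wait}(u)-1$, and picks one as its parent. This partitions $A$ into rooted trees, called *cells*. We write $R$ for the set of roots and $C_v$ for the cell with root $v$.

A node at depth $j$ in $C_v$ has waiting time $\mathrm{del}(v)+j$. Since $\mathrm{wait}(u)\le\mathrm{del}(u)$, no cell is deeper than the largest delay.

**Definition 4.2 (cores and backups).** A live node is a *boundary node* if it has a neighbor in another cell. A *gate* is a boundary node none of whose proper ancestors is a boundary node. The *core* $K_v$ is what remains of $C_v$ after removing the subtrees of its gates. The cell is *ripe* if $|K_v|\ge|C_v|/5$.

Each gate $g$ picks a neighbor $g'$ in another cell. For every $u$ in the subtree of $g$, including $g$ itself, the *backup* $b(u)$ is the root of the cell of $g'$.

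The subtrees of the gates are disjoint, so each live node outside the cores has exactly one backup. A core contains no boundary node, and it contains the parent of each of its non-root nodes.

### 4.1 Computing Delays

The algorithm has $T=1000\lceil\log n\rceil$ phases. A subscript $t$ refers to the state after $t$ phases. The *price* of a live node is
$$\mathrm{price}_t(v)=(4/3)^t\cdot2^{-\mathrm{del}_t(v)/10}.$$

In each phase, every live node $v$ gets a bit $x_v$ and increases its delay by $10x_v$. Its price is thus multiplied by $4/3$ or $2/3$, that is, it changes by $\mathrm{price}_t(v)(1-2x_v)/3$. Non-roots always take $x_v=1$, so their prices fall. The total change in prices is therefore at most
$$P(x)=\sum_{v\in R}\mathrm{price}_t(v)\,\frac{1-2x_v}{3}.$$

For a node $u\in C_v$, we will bound the change in its waiting time by
$$\Delta_u(x)=\begin{cases}10x_v&\text{if }u\in K_v,\\ 2x_v+8x_vx_{b(u)}&\text{otherwise.}\end{cases}$$

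The roots choose their bits to make the following function small:
$$f_t(x)=P(x)+\sum_{u\text{ in an unripe cell}}\Delta_u(x).$$
This function has the form required by Lemma 3.2. The links are the pairs $(g,g')$ for the gates $g$ of unripe cells, and the weight of $(g,g')$ is 8 times the size of the subtree of $g$.

> **Algorithm 1: Clustering**
>
> Set $A\leftarrow U$ and all delays to 0. For $t=0,1,\dots,T-1$:
>
> 1. Compute the cells, cores, and backups.
> 2. Choose the bits of the roots by applying Lemma 3.2 to $f_t$. Set $x_u=1$ for all other live nodes.
> 3. For each ripe cell $C_v$ with $x_v=1$, output $K_v$ as a cluster and delete all of $C_v$ from $A$.
> 4. Increase the delay of each remaining live node $u$ by $10x_u$.

Step 3 deletes only whole cells, and never a cell whose root has bit 0. This keeps a backup available whenever it is needed.

**Lemma 4.3.** *Every $u\in A_{t+1}$ satisfies $\mathrm{wait}_{t+1}(u)\le\mathrm{wait}_t(u)+\Delta_u(x)$.*

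*Proof.* Let $u\in C_v$. Since $u$ survives, so does all of $C_v$. The tree path from $v$ to $u$ then gives
$$\mathrm{wait}_{t+1}(u)\le\mathrm{wait}_t(u)+10x_v.$$
This is the claim, except when $u\notin K_v$, $x_v=1$, and $x_{b(u)}=0$. In that case $\Delta_u(x)=2$.

So assume we are in that case, and let $g$ be the gate whose subtree contains $u$. The cell of $g'$ has root $b(u)$, so it survives and the delay of its root is unchanged. Hence
$$\mathrm{wait}_{t+1}(g')\le\mathrm{wait}_t(g')\le\mathrm{wait}_t(g)+1.$$
From $g'$ we reach $u$ by the edge to $g$, followed by $\mathrm{wait}_t(u)-\mathrm{wait}_t(g)$ edges of $C_v$. Thus $\mathrm{wait}_{t+1}(u)\le\mathrm{wait}_t(u)+2$. ∎

**Potential Function.** Define
$$\Phi_t=\sum_{u\in A_t}\big(\mathrm{wait}_t(u)+\mathrm{price}_t(u)\big).$$
Initially $\Phi_0=|U|$. The next lemma says that the potential grows by at most $3.8$ per node and phase. The one after it says that a node which stays live to the end contributes at least $4$ per phase.

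**Lemma 4.4.** *For every $t<T$, we have $\Phi_{t+1}\le\Phi_t+3.8\,|U|$.*

*Proof.* Deleting a node only removes nonnegative terms from the potential. Prices change by at most $P(x)$ in total, and Lemma 4.3 bounds the change in the waiting time of each surviving node. A ripe cell $C_v$ survives only if $x_v=0$, and then $\Delta_u(x)=0$ for all its nodes. Hence $\Phi_{t+1}-\Phi_t\le f_t(x)$.

By Lemma 3.2, we may bound $f_t(x)$ by counting each bit as $1/2$ and each product as $5/16$. Then $P$ contributes 0. In an unripe cell, a core node contributes 5 and any other node contributes $1+8\cdot\frac5{16}=3.5$. So an unripe cell $C_v$ contributes
$$3.5\,|C_v|+1.5\,|K_v|\le3.8\,|C_v|.$$
Summing over these cells gives $f_t(x)\le3.8\,|U|$. ∎

**Lemma 4.5.** *If $\mathrm{price}_T(v)\le4Tn$ for all $v\in A_T$, then $\mathrm{wait}_T(u)\ge4T$ for all $u\in A_T$.*

*Proof.* We have $\log(4/3)>0.415$ and $\log(4Tn)\le12+2\lceil\log n\rceil\le0.015\,T$. Taking logarithms in the assumption gives, for all $v\in A_T$,
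$$\mathrm{del}_T(v)/10\ \ge\ T\log(4/3)-\log(4Tn)\ \ge\ 0.4\,T.$$
Every waiting time is at least the smallest delay. ∎

*Proof of Theorem 3.1.* We check the four guarantees in turn.

*Number of clustered nodes.* Lemma 4.4 gives $\Phi_T\le(1+3.8T)|U|\le3.9\,T|U|$. In particular, every price is at most $4Tn$, so Lemma 4.5 yields
$$4T\,|A_T|\le\Phi_T\le3.9\,T|U|.$$
Thus at least $|U|/40$ nodes were deleted. Only ripe cells are deleted, so at least a fifth of these nodes were clustered.

*Diameter.* Delays never exceed $10T$. Each output core is therefore spanned by a tree of depth at most $10T$, and has strong diameter at most $20T=O(\log n)$.

*Separation.* When $K_v$ is output, all its live neighbors lie in $C_v$, and $C_v$ is deleted. Any other cluster output in the same phase or later consists of nodes that are live at this moment and lie outside $C_v$. So it is disjoint from $K_v$ and not adjacent to it.

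*Round complexity.* The cells are found by a breadth first search in $G[A]$ that lasts $10T+1$ rounds. A node $v$ starts as a root at time $\mathrm{del}(v)$, unless it was reached earlier. Neighbors then exchange the identifiers of their roots. A pass down each tree finds the gates and the core, and a pass up counts the core and the subtrees.

Each root can now compute its linear coefficient in $f_t$. This is an $O(\log n)$-bit rational, because $t$ and $\mathrm{del}_t(v)$ are $O(\log n)$. Step 2 takes $\tilde O(\log n)$ rounds by Lemma 3.2, and Step 3 takes one broadcast. The $T$ phases take $\tilde O(\log^2n)$ rounds in total. ∎

## 5 Choosing the Bits via Local Derandomization

It remains to prove Lemma 3.2. We first give the roots short labels, and then fix the bits one label at a time.

*Proof of Lemma 3.2.* Let $W=\sum_ew_e$. Given a labeling $\ell$ of the roots, call a link $e$ *bad* if $\ell(e^-)=\ell(e^+)$. We start with the identifiers as labels, so no link is bad.

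**Shortening the labels.** Suppose that the labels are $k$-bit integers, with $k=O(\log n)$. We show how to shorten them to $O(\log k)$ bits while increasing the total weight of bad links by at most $W/8$.

Say that a prime $p$ *spoils* a link $e$ if $e$ is not bad and $p$ divides $\ell(e^-)-\ell(e^+)$. This difference is nonzero and has absolute value below $2^k$, so fewer than $k$ primes spoil $e$.

Each root $v$ considers its outgoing links, those with $e^-=v$. Among the first $8k$ primes, it picks the prime $p_v$ that spoils the least weight of these links. By averaging, $p_v$ spoils at most $1/8$ of their weight. The new label of $v$ is the pair
$$\big(p_v,\ \ell(v)\bmod p_v\big).$$
The first $8k$ primes have size $O(k\log k)$, so this pair can be encoded as an $O(\log k)$-bit integer.

If a link $e$ becomes bad, then both of its roots picked the same prime and have the same residue. So $p_{e^-}$ spoils $e$. The newly bad links therefore weigh at most $W/8$.

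To implement this step, the roots broadcast their labels and the endpoints of each link exchange them. Each root then collects $8k=O(\log n)$ sums, one per prime. This takes $O(\log n)$ rounds.

We shorten the labels twice. Afterwards, bad links weigh at most $W/4$. The labels have $O(\log\log\log n)$ bits, so there are only $\operatorname{poly}(\log\log n)$ possible labels.

**Fixing the bits.** Obtain $h$ from $f$ by replacing $x_{e^-}x_{e^+}$ with $x_{e^-}$ for each bad link $e$. Then $f\le h$ on $\{0,1\}^R$, and
$$h(\tfrac12,\dots,\tfrac12)\le a_0+\frac12\sum_va_v+\frac W4+\frac14\cdot\frac W4=a_0+\frac12\sum_va_v+\frac{5W}{16}.$$

Start with $x=(\frac12,\dots,\frac12)$ and go through the possible labels in order. No product in $h$ contains two roots with the same label. Hence, with all other variables held at their current values, $h$ is an affine function of the variables of the current label. Each root $v$ with this label sets $x_v=1$ if its coefficient in this affine function is negative, and $x_v=0$ otherwise. These simultaneous changes do not increase $h$. At the end, $x\in\{0,1\}^R$ and
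$$f(x)\le h(x)\le h(\tfrac12,\dots,\tfrac12),$$
which is the required bound.

The coefficient of $x_v$ is $a_v$, plus $w_e$ for each bad outgoing link $e$, plus $w_ex_{v'}$ for each link $e$ that is not bad and joins the tree of $v$ to the tree of a root $v'$, in either direction. Root $v$ learns it by one broadcast of the current values, one exchange of values and weights across the links, and one sum of half-integers. Each label thus costs $O(\log n)$ rounds, for a total of $\log n\cdot\operatorname{poly}(\log\log n)$. ∎

This completes the proof of Theorem 1.1.

## 6 Faster Decomposition with Weak Diameter

For weak diameter, colored nodes may stay in the graph. A single run of the loop can then produce all the colors.

*Proof of Theorem 1.2.* Run Algorithm 1 on $U=V$, with a new objective in Step 2 and with Step 3 replaced as follows: nothing is deleted, and the uncolored nodes of each core form a cluster of color $t+1$. Clusters of the same color lie in different cores. They are therefore non-adjacent, and lie in disjoint trees of depth at most $10T$. Lemmas 4.3 and 4.5 hold with the same proofs. We must choose the objective so that all nodes get colored.

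Let $U_t$ be the set of nodes that are uncolored after $t$ phases, and define
$$y_t(u)=\frac{1.01^{\mathrm{wait}_t(u)}}{1.038^{\,t}},\qquad\Psi_t=\sum_{u\in U_t}y_t(u)+\sum_{v\in V}\mathrm{price}_t(v).$$

The set $U_{t+1}$ is determined after Step 1 of phase $t$, and each of its nodes has a backup. For such a node $u\in C_v$, apply Lemma 4.3 and check the three cases $\Delta_u(x)\in\{0,2,10\}$. This gives
$$y_{t+1}(u)\le y_t(u)\cdot\frac{1+0.021\,x_v+0.085\,x_vx_{b(u)}}{1.038}.$$

As the objective, take $P(x)$ plus the sum of these right-hand sides over $u\in U_{t+1}$. The links are the pairs $(g,g')$ for all gates $g$. After scaling the objective by $1000\cdot100^{10T}\cdot1.038^{t+1}$, their weights are $O(\log n)$-bit integers, so Lemma 3.2 applies. Since
$$1+\tfrac12\cdot0.021+\tfrac5{16}\cdot0.085<1.038,$$
it yields $\Psi_{t+1}\le\Psi_t$. Hence $\Psi_T\le\Psi_0=2n$.

By Lemma 4.5, all final waiting times are at least $4T$. A node $u\in U_T$ would then satisfy
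$$y_T(u)\ge(1.01^4/1.038)^T>1.0025^T>n^3\ge2n,$$
contradicting $\Psi_T\le2n$. So every node receives one of the $T=O(\log n)$ colors. As before, the $T$ phases take $\tilde O(\log^2n)$ rounds. ∎
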